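# Every dilation ray is a Thurston geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderon and Farre associate to a closed hyperbolic surface and a measured lamination a *dilation ray* in Teichmüller space, obtained by scaling the orthogeodesic foliation. They showed that in special cases it is a geodesic for Thurston's metric, and left the general case open. We prove that every dilation ray is a geodesic. We also show that scaling the spine of any crowned hyperbolic surface by any factor $k\ge1$ is realized by a $k$-Lipschitz homeomorphism that stretches the boundary by exactly $k$. The main new tool is a maximum principle on the spine.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least two. Thurston's metric on the Teichmüller space $\mathcal T(S)$ is
$$d_{\rm Th}(X,X')=\log\inf_f \operatorname{Lip}(f),$$
where $f:X\to X'$ ranges over homeomorphisms compatible with the markings. Thurston [Th] constructed geodesics by scaling the horocyclic foliation transverse to a maximal lamination.

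For an arbitrary nonzero measured lamination $\lambda$, Calderon and Farre [CF] replace the horocyclic foliation by the *orthogeodesic foliation* $\mathcal O_\lambda(X)$. Its leaves are made of fibers of the nearest-point projection to $\lambda$, and its transverse measure is length along $\lambda$. They prove that $\mathcal O_\lambda$ is a homeomorphism from $\mathcal T(S)$ onto the cone of measured foliations that bind $S$ together with $\lambda$. The *dilation ray* $(X_t)_{t\in\mathbb R}$ is defined by
$$\mathcal O_\lambda(X_t)=e^t\,\mathcal O_\lambda(X).$$
These paths correspond to Teichmüller geodesics under their extension of Mirzakhani's conjugacy between the earthquake and horocycle flows. Calderon and Farre propose them as natural candidates for Thurston geodesics [CF, §§2 and 15].

### Previous results

Dilation rays were known to be geodesics in the following cases:

* $\lambda$ is maximal [Th];
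* $X\setminus\lambda$ consists of regular ideal polygons [CF, Proposition 15.12];
* some further cases with simple complementary pieces, namely ideal quadrilaterals [CF, §15] and pairs of pants made of symmetric hexagons [PT].

Other explicit optimal maps were built by Papadopoulos–Yamada [PY], Huang–Papadopoulos [HP] and Calderon–Tao [CT]. The maps in [CT] are between ideal polygons, or between surfaces assembled from nearly regular polygons. Calderon and Tao also prove a general obstruction: a $k$-Lipschitz map that stretches the boundary by $k$ must scale the spine by $k$, up to a controlled additive error.

Pan and Wolf [PW] construct Thurston geodesics along arbitrary laminations using harmonic maps. Their geodesics scale a Hopf differential rather than the orthogeodesic foliation, so they do not decide the question.

### New results

The *tension lamination* of $(X,X')$ is the intersection of the maximal stretch loci of all optimal Lipschitz maps $X\to X'$.

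**Theorem A.** *Let $X\in\mathcal T(S)$, let $\lambda$ be any nonzero measured lamination, and let $t<t'$. There is an $e^{t'-t}$-Lipschitz homeomorphism $X_t\to X_{t'}$, compatible with the markings, which takes each leaf of $\lambda$ to the corresponding leaf and multiplies its arclength by $e^{t'-t}$. Consequently*
$$d_{\rm Th}(X_t,X_{t'})=t'-t .$$
*The tension lamination of $(X_t,X_{t'})$ is exactly the support of $\lambda$.*

Thus the Calderon–Farre correspondence takes every Teichmüller geodesic to a Thurston geodesic, including those with horizontal saddle connections.

A *crowned surface* is a connected, oriented, complete hyperbolic surface with nonempty geodesic boundary that is the union of a compact set and finitely many spikes. Ideal polygons and compact surfaces with boundary are included. Such a surface $Y$ is determined by its spine, a metric ribbon graph (§2). Let $Y_t$ be the surface whose spine is $e^t$ times that of $Y$. The scaling of spines induces a *boundary homothety* $\partial Y\to\partial Y_t$ of ratio $e^t$.

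**Theorem B.** *For every crowned surface $Y$ and every $t>0$, the boundary homothety extends to an $e^t$-Lipschitz homeomorphism $f:Y\to Y_t$ compatible with the markings. If $Y$ is not a regular ideal polygon, $f$ can be taken to be a smooth diffeomorphism with $\|df\|<e^t$ at every interior point.*

So exact scaling, the zero-error case of the Calderon–Tao condition, is always sufficient. Both theorems rest on the following monotonicity.

**Theorem C.** *Fix the combinatorial type of the spine. The distance from any vertex of the spine to the boundary of the surface is a nonincreasing function of the length of each compact edge.*

### Method

We start from the idea of Huang and Papadopoulos [HP]. They cut the complement of a lamination along perpendiculars into quadrilaterals, expand each piece along one of two orthogonal foliations, and reassemble. On the one-holed torus, the hyperelliptic involution makes the expanded pieces fit.

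We cut along the spine and expand each piece parallel to the boundary, in the coordinates also used in [PT, PY]. In general the expanded pieces do not fit. Theorem C shows that they always overlap and never leave a gap, and absorbing an overlap only contracts distances. The use of vector fields with jumps of a definite sign is inspired by the strip deformations of Danciger–Guéritaud–Kassel [DGK].

## 2. The equations of the spine

Let $Y$ be a crowned surface. Its universal cover is a closed convex set $P\subset\mathbb H^2$ bounded by a locally finite family of geodesics $g_i$, called *sides*. Let $d_i$ be the signed distance to $g_i$, nonnegative on $P$, and put $\nu_i=\nabla d_i$. The cells
$$V_i=\{z\in P: d_i(z)\le d_j(z)\text{ for all }j\}$$
are convex and locally finite.

The points lying in at least two cells form a tree $T$ with geodesic edges. The line $T_i=T\cap V_i$ projects orthogonally and homeomorphically onto $g_i$. We measure lengths in $T$ by their projections to the sides. The two projections of an edge agree in length, by reflection in that edge.

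The *spine* of $Y$ is the metric ribbon graph $\Gamma=T/\pi_1Y$. It has finitely many vertices and compact edges, and one infinite ray for each spike. We use the following theorem.

**Spine coordinates** ([Lu] in the compact case, [CF, Theorem 6.4] in general). *Taking the spine is a homeomorphism from the Teichmüller space of marked crowned surfaces of a given type onto the space of marked metric ribbon graphs of that type with all valences at least three.*

Let $r:\Gamma\to(0,\infty)$ be the distance to $\partial Y$. Define $u$ and $\delta\in(0,\pi/2)$ by
$$u=\tanh r=\cos\delta .$$

A *direction* at a point of $\Gamma$ is a germ of an edge path issuing from that point. There are two directions at an interior point of an edge. For each direction, let $\theta\in(0,\pi)$ be the angle it makes with the perpendicular dropped to either of the two adjacent sides. Along an oriented edge, $\theta$ refers to the forward direction, and a prime denotes the derivative in the length parameter $x$ of $\Gamma$.

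**Lemma 1.** *Along each oriented edge we have $u''=u$ and*
$$\delta'=\cot\theta,\qquad \theta'=\cot\delta. \tag{1}$$
*At each point of $\Gamma$, the values of $\theta$ over all directions sum to $\pi$. We always have $\theta\ge\delta$, with equality exactly for outward directions on rays.*

*Proof.* An edge lies on the bisector of two sides. For a compact edge these sides are at some distance $2h>0$, and the Lambert quadrilateral formula gives $u=\tanh h\,\cosh(x-x_0)$. For an outward ray the sides are asymptotic, and $u=u(0)e^{-x}$. In both cases $u''=u$.

In Fermi coordinates about a side, the metric is $\cosh^2y\,dx^2+dy^2$. The substitution $\cos\delta=\tanh y$ turns it into the conformal metric $(dx^2+d\delta^2)/\sin^2\delta$, with $\partial_\delta$ pointing towards the side. Hence
$$\cot\theta=\delta'=-u'/\sin\delta .$$
The equation $u''=u$ becomes $\delta''=-(1+\delta'^2)\cot\delta$, which is $\theta'=\cot\delta$.

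The formulas for $u$ give $-u'\le u$, with equality exactly on outward rays. This proves the assertion about $\theta\ge\delta$.

Finally, each direction bisects the angle between two consecutive perpendiculars, so $\sum2\theta=2\pi$. ∎

## 3. A maximum principle

Let $\mu\ge0$ be constant on each edge of $\Gamma$, including the rays. Multiply the length element of $\Gamma$ by $e^{\mu t}$, keeping the original parameter $x$. The right-hand sides in (1) are then multiplied by $e^{\mu t}$.

Assume for the moment that everything is differentiable in $t$. Then $a=\partial_t\delta$ and $b=\partial_t\theta$ satisfy, at $t=0$,
$$a'=-\frac{b}{\sin^2\theta}+\mu\cot\theta,\qquad
b'=-\frac{a}{\sin^2\delta}+\mu\cot\delta, \tag{2}$$
together with the conditions
$$a\text{ is continuous on }\Gamma,\qquad \sum b=0\text{ at each point},\qquad a=b\text{ on outward rays}. \tag{3}$$
The sum in (3) is over the directions at the point.

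**Proposition 2.** *Every solution of (2) and (3) has $a\ge0$. If $\mu>0$ on a compact edge, then $a>0$ on that edge, including its endpoints.*

*Proof.* Put $A=a/\delta$ and $B=b/\theta$. For $0<w<\pi$ define
$$\varphi(w)=w\cot w=1-\sum_{n\ge1}c_nw^{2n},\qquad
\psi(w)=\frac{w^2}{\sin^2w}=1+\sum_{n\ge1}(2n-1)c_nw^{2n}.$$
Here $c_n=2\zeta(2n)/\pi^{2n}>0$ and $c_1=1/3$. The series show that $\varphi$ is strictly decreasing, that $G=\varphi+\psi$ is increasing, and that
$$\psi(\delta)-\varphi(\theta)\ge\tfrac13(\delta^2+\theta^2)\ge\tfrac23\delta\theta .$$

From (1) and (2) we get
$$\delta\theta A'=-\psi(\theta)B+(\mu-A)\varphi(\theta),\qquad
\delta\theta B'=-\psi(\delta)A+(\mu-B)\varphi(\delta).$$
Subtracting gives
$$\delta\theta\,(B-A)'=\big(\psi(\delta)-\varphi(\theta)\big)(B-A)+\big(G(\theta)-G(\delta)\big)B+\mu\big(\varphi(\delta)-\varphi(\theta)\big). \tag{4}$$

Call a direction *bad* if $B>0$ and $B>A$. We claim that no direction is bad.

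*Badness propagates along an edge.* Since $\theta\ge\delta$, identity (4) gives
$$(B-A)'\ge\tfrac23(B-A) \tag{5}$$
as long as the forward direction is bad. So at a first point where badness fails, we would have $b=0$ and $a<0$. There (2) gives $b'>0$. This is impossible at the first zero of a positive function.

*Badness propagates through a vertex.* Suppose we arrive at a vertex with forward values $\theta_*,b_*$. The backward direction has values $\pi-\theta_*,-b_*$. The remaining directions therefore satisfy
$$\sum_j\theta_j=\theta_*,\qquad \sum_jb_j=b_* .$$
For one of them, $b_j/\theta_j\ge b_*/\theta_*$. Since $A$ is continuous, this direction is bad, and $B-A$ does not decrease when we pass to it.

Starting from a bad direction, we can thus continue forever through bad directions. The path never leaves along a ray, because $A=B$ on outward rays. After its first vertex it stays in the finitely many compact edges, where $B-A$ is bounded. But the path has infinite length, so (5) makes $B-A$ unbounded. This proves the claim.

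Now suppose $a<0$ at some point. By (3), some direction there has $b\ge0$. By (2), $b'>0$ in this direction. Just beyond the point we have $B>0>A$, contradicting the claim. Hence $a\ge0$.

Finally, suppose $a=0$ at a point of a closed compact edge on which $\mu>0$. By the claim, every direction at this point has $b\le0$. By (3), they all have $b=0$. Choose a direction along the given edge. Then $b'>0$ by (2), and $(B-A)'>0$ by (4), since $\theta>\delta$. The forward direction immediately becomes bad, a contradiction. ∎

**Proof of Theorem C.** We first justify differentiability. Choose arbitrary positive lengths for the compact edges and arbitrary values $u_v\in(0,1)$ at the vertices. Solve $u''=u$ on each compact edge with these end values, and take the decaying solution on each ray. Then $0<u<1$ everywhere. Define $\delta$ and $\theta$ by $\cos\delta=u$ and $\cot\theta=\delta'$. Equations (1) hold, and $\theta=\delta$ on outward rays.

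Let $F_v$ be the sum of the angles $\theta$ at $v$. It is an analytic function of the lengths and the vertex values. The vertex values of an actual surface solve the system $F_v=\pi$.

At such a solution, a vector in the kernel of the square matrix $(\partial F_v/\partial u_w)$ gives a solution of (2) and (3) with $\mu=0$. Proposition 2, applied to this solution and to its negative, gives $a=0$. So the matrix is invertible.

The actual vertex values depend continuously on the edge lengths, by the theorem on spine coordinates. By the implicit function theorem, they depend analytically on them.

Now take $\mu=1$ on one compact edge and $\mu=0$ elsewhere. Proposition 2 gives $\partial_t\delta\ge0$, so $\partial_tr\le0$ at every vertex. ∎

Identify the spine of $Y_t$ with $\Gamma$ by scaling. Write $r_t:\Gamma\to(0,\infty)$ for the distance to $\partial Y_t$, and $\dot r=\partial_tr_t$.

**Corollary 3.** *We have $\dot r\le0$ everywhere. Unless $Y$ is a regular ideal polygon, $\dot r<0$ everywhere.*

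*Proof.* For the first assertion, apply Proposition 2 to $Y_t$ with $\mu\equiv1$.

If $\Gamma$ has no compact edge, it is a star and $Y$ is a regular ideal polygon. Otherwise every vertex lies on a compact edge. Then $\dot r<0$ on all compact edges and at all vertices. On a ray issuing from $v$ we have $u_t(x)=u_t(v)\exp(-e^tx)$, whose $t$-derivative is also negative. ∎

## 4. Expanding the cells

Let $P_t\subset\mathbb H^2$ be the universal cover of $Y_t$. Identify each $T_i$ with $\mathbb R$ using the length parameter at time $0$. Let
$$\Phi_i^t:T_i\times\mathbb R\to\mathbb H^2$$
be Fermi coordinates about the $i$-th side of $P_t$. Thus $\Phi_i^t(x,y)$ lies at signed distance $y$ from that side, on the perpendicular through the spine point $x$. The pulled-back metric is
$$e^{2t}\cosh^2y\,dx^2+dy^2. \tag{6}$$
The $i$-th cell is the image of $\{0\le y\le r_t(x)\}$. The boundary homothety is $\Phi_i^0(x,0)\mapsto\Phi_i^t(x,0)$.

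The charts of adjacent cells differ by the reflection in their common edge. The position of this edge is determined by $r_t$, which is smooth in $t$. So after normalizing one chart, all the $\Phi_i^t$ depend smoothly on $t$. We suppress $t$ from the notation $g_i,d_i,\nu_i,V_i$.

Define time-dependent vector fields on $\mathbb H^2$ by
$$Z_i=(\partial_t\Phi_i^t)\circ(\Phi_i^t)^{-1}.$$
For a vector field $Z$ and a unit vector $v$, write $\mathsf S_Z(v)=\langle\nabla_vZ,v\rangle$. This is the logarithmic rate at which the flow of $Z$ stretches $v$. Differentiating (6) gives
$$\mathsf S_{Z_i}(v)=1-\langle\nu_i,v\rangle^2\le1. \tag{7}$$

For $x\in T_i\cap T_j$ we have $\Phi_i^t(x,r_t(x))=\Phi_j^t(x,r_t(x))$ for all $t$. Differentiating gives
$$Z_i-Z_j=-\dot r\,(\nu_i-\nu_j)\qquad\text{on }V_i\cap V_j. \tag{8}$$

**Proposition 4.** *For $t\ge0$, the boundary homothety $\partial P_0\to\partial P_t$ is $e^t$-Lipschitz for the distance of $\mathbb H^2$.*

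*Proof.* Let two distinct boundary points move by the boundary homothety, and let $D(t)$ be their distance. Fix $t$, and let $\gamma$ be the unit-speed segment joining them. Divide $\gamma$ into finitely many subsegments, each contained in one cell.

On a subsegment in $V_i$, consider the function $\langle Z_i,\gamma'\rangle$. By the first variation formula, $\dot D$ is the total change of this piecewise smooth function along $\gamma$. Its derivative on each subsegment is at most $1$, by (7).

When $\gamma$ passes from $V_i$ to $V_j$, equation (8) shows that the function jumps by
$$\dot r\,\langle\nu_i-\nu_j,\gamma'\rangle .$$
The function $(d_i-d_j)\circ\gamma$ is nonpositive just before this point and zero at it. Hence $\langle\nu_i-\nu_j,\gamma'\rangle\ge0$. By Corollary 3, the jump is nonpositive.

Therefore $\dot D\le D$, and so $D(t)\le e^tD(0)$. ∎

## 5. Proof of Theorem B

If $Y$ is a regular ideal polygon, we use Thurston's map (see [Th] and [CF, §15]). Take the horocycles at the ideal vertices that pass through the midpoints of the sides. The map is the identity on the central region they bound. In each spike it preserves the geodesics running to the ideal vertex and multiplies the distance from the horocycle by $e^t$.

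Assume from now on that $Y$ is not a regular ideal polygon, so that $\dot r<0$. We will interpolate between the fields $Z_i$ and integrate the resulting field.

Fix $t_1>0$, and work on
$$\mathcal P=\{(t,z):0\le t\le t_1,\ z\in P_t\}.$$
The sides are locally finite in $\mathcal P$. The group $\pi_1Y$ acts on $\mathcal P$ and permutes the fields $\partial_t+Z_i$. The construction below is equivariant, and it is unaffected by moving $P_t$ by a smooth family of isometries.

### Step 1. Making (7) strict

Put $s_i=\sinh d_i$ and $s=\min_is_i$. In the interior, put
$$\xi_i=\nabla\log s_i=\coth(d_i)\,\nu_i .$$
For a constant $\varepsilon\in(0,\frac12]$ to be chosen, let
$$W_i=Z_i-\tfrac{\varepsilon}{2}\nabla(s_i^2)=Z_i-\varepsilon\sinh d_i\cosh d_i\;\nu_i .$$
The Hessian of $s_i^2/2$ has eigenvalues $\cosh 2d_i$ and $\sinh^2d_i$. So (7) gives
$$\mathsf S_{W_i}\le1-\varepsilon s_i^2\le 1-\varepsilon s^2. \tag{9}$$
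Moreover $W_i=Z_i$ on $g_i$.

### Step 2. A partition of unity

Fix a smooth function $\beta$ that vanishes on $(-\infty,0]$, has $\beta'>0$ on $(0,\infty)$, and has $\beta(1)=1$. Let $N\ge1$. At an interior point of $P_t$, define $m$ and $\chi_i$ by
$$\chi_i=\beta\big(N(m-\log s_i)\big),\qquad \sum_i\chi_i=1 .$$
The sum is locally finite. It determines $m$ uniquely, and $m$ is smooth in $(t,z)$ by the implicit function theorem.

Call $i$ *active* if $\chi_i>0$. Since every $\chi_j\le1$, we have $m\le\log s+1/N$. So an active index satisfies
$$\log s\le\log s_i<\log s+1/N. \tag{10}$$
In particular $\chi_i=1$ near $g_i$, and the partition extends smoothly to the boundary. Set
$$W=\sum_i\chi_iW_i .$$

Let $\omega_i=\beta'(N(m-\log s_i))$ and $\Omega=\sum_i\omega_i>0$. Then
$$\nabla m=\Omega^{-1}\sum_i\omega_i\xi_i,\qquad \nabla\chi_i=N\omega_i(\nabla m-\xi_i).$$
It follows that
$$\mathsf S_W(v)=\sum_i\chi_i\,\mathsf S_{W_i}(v)-N\sum_{i<j}\frac{\omega_i\omega_j}{\Omega}\,\langle\xi_i-\xi_j,v\rangle\,\langle W_i-W_j,v\rangle . \tag{11}$$
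Only active indices contribute, and $\omega_i\omega_j/\Omega\le\max_{[0,1]}\beta'$.

### Step 3. Comparing active fields

**Lemma 5.** *There are constants $\varepsilon,C,N_0$ with the following property. For $N\ge N_0$, the number of active indices at any point of $\mathcal P$ is at most the largest valence of $\Gamma$. For distinct active $i,j$ we can write*
$$W_i-W_j=c\,(\xi_i-\xi_j)+E,\qquad c>0,\qquad \frac{|E|^2}{c}\le \frac{Cs^2}{N^2}.$$

*Proof.* We treat the spikes first and then the compact part.

*In a spike.* Use upper half-plane coordinates $(\sigma,\tau)$, depending smoothly on $t$, in which the two sides of the spike are $\sigma=\pm1$. Label these sides by $\pm$. Then $s_\pm=(1\mp\sigma)/\tau$.

Fermi coordinates about these sides are logarithmic polar coordinates about $(\pm1,0)$. Hence
$$Z_\pm=L_\pm\cdot(\sigma\mp1,\ \tau),\qquad L_\pm=\tfrac12\log\big((\sigma\mp1)^2+\tau^2\big)+\kappa(t).$$
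The smooth function $\kappa$ is the same for both signs, by reflection in the spine $\sigma=0$. Therefore
$$W_\pm=L_\pm\cdot(\sigma\mp1,\ \tau)+\varepsilon\Big(\pm(1\mp\sigma),\ \frac{(1\mp\sigma)^2}{\tau}\Big). \tag{12}$$

All other sides lie in $\{\tau\le1\}$. By (10), we can choose $\tau_0$ so that only the indices $\pm$ can be active on $\{\tau\ge\tau_0\}$, and so that $L_\pm\ge1$ there. This choice is independent of $\varepsilon$, $N$ and $t\in[0,t_1]$.

In this region,
$$\xi_+-\xi_-=\Big(-\frac{2\tau^2}{1-\sigma^2},\,0\Big),\qquad W_+-W_-=(-H,\,K),$$
where
$$H=(1-\sigma)L_++(1+\sigma)L_--2\varepsilon\ge1,\qquad K=\tau(L_+-L_-)-\frac{4\varepsilon\sigma}{\tau}.$$
Since $|L_+-L_-|\le2|\sigma|/\tau^2$, we have $|K|\le4|\sigma|/\tau$.

If both indices are active, then (10) gives $2|\sigma|\le|\log(s_+/s_-)|<1/N$. In particular $|\sigma|\le\frac12$ and $s\ge1/(2\tau)$. Take
$$c=\frac{H(1-\sigma^2)}{2\tau^2}\ge\frac3{8\tau^2},\qquad E=(0,K).$$
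The hyperbolic norm of $E$ is at most $4|\sigma|/\tau^2$. Thus
$$\frac{|E|^2}{c}\le\frac{128}{3}\,\frac{\sigma^2}{\tau^2}\le\frac{128}{3}\,\frac{s^2}{N^2}.$$

*In the compact part.* Remove the regions $\{\tau>\tau_0\}$ from $\mathcal P$. The remainder is compact modulo $\pi_1Y$. By Corollary 3, we can choose $\varepsilon$ so that
$$-\dot r>\varepsilon\sinh r\cosh r$$
at all spine points of the remainder. By compactness, it now suffices to prove the lemma near each point $(t_0,z_0)$ of the remainder.

Let $I$ be the set of sides nearest to $z_0$. By (10), in a small neighborhood and for large $N$, only members of $I$ can be active. If $|I|=1$, there is nothing more to prove.

Otherwise $z_0$ is a spine point, and $s$ is bounded below near it. Take distinct $i,j\in I$. The vector $\xi_i-\xi_j$ is nonzero near $(t_0,z_0)$. Define smooth $c$ and $E$ there by requiring $E\perp\xi_i-\xi_j$. By (8),
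$$c(t_0,z_0)=\tanh r\,\big(-\dot r-\varepsilon\sinh r\cosh r\big)>0 .$$
So $c$ is bounded below in a neighborhood.

We claim that $E$ vanishes on $\{s_i=s_j\}$. Let $R_t$ be the reflection in this bisector at time $t$. Parametrize $T_i$ and $T_j$ from their common point corresponding to $z_0$, using the boundary orientation. This spine point is equidistant from the two sides for every $t$, so
$$\Phi_j^t(x,y)=R_t\,\Phi_i^t(-x,y).$$
Differentiating, at a point of the bisector we get
$$Z_j-Z_i=(dR_t-\mathrm{id})Z_i+\partial_tR_t .$$
The first term is normal to the bisector. So is the second, as one sees by differentiating $R_t\circ R_t=\mathrm{id}$. The vectors $\nabla(s_i^2-s_j^2)$ and $\xi_i-\xi_j$ are also normal to it. This proves the claim.

The function $\log s_i-\log s_j$ has nonzero gradient near $(t_0,z_0)$. Hence $|E|\le C'|\log s_i-\log s_j|$ in a neighborhood, with $C'$ independent of $N$. When $i$ and $j$ are both active, (10) gives $|E|\le C'/N$. The required estimate follows. ∎

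### Step 4. Integration

For real $\alpha,e$ and $c>0$ we have $-\alpha(c\alpha+e)\le e^2/(4c)$. Apply this to each term of (11), with $\alpha=\langle\xi_i-\xi_j,v\rangle$ and $e=\langle E,v\rangle$. By (9) and Lemma 5,
$$\mathsf S_W\le1-\varepsilon s^2+C''s^2/N,$$
where $C''$ is independent of $N$. Fix $N$ so large that
$$\mathsf S_W\le1-\tfrac\varepsilon2s^2. \tag{13}$$

The field $\partial_t+W$ is smooth and $\pi_1Y$-invariant. On the $i$-th side it equals $\partial_t+Z_i$, so it is tangent to the lateral boundary of $\mathcal P$.

In a spike, (12) shows that trajectories satisfy
$$\Big|\frac{d}{dt}\log\tau\Big|\le\log\tau+\text{const}.$$
So no trajectory escapes in finite time, forwards or backwards. The flow therefore gives equivariant diffeomorphisms $f_t:P_0\to P_t$ for $0\le t\le t_1$. They extend the boundary homothety.

By (13), $\|df_t\|\le e^t$, with strict inequality in the interior. Since $P_0$ is convex, $f_t$ is $e^t$-Lipschitz. As $t_1$ was arbitrary, Theorem B follows. ∎

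## 6. Proof of Theorem A

Rename the two surfaces $X$ and $X'$, so that $\mathcal O_\lambda(X')=k\,\mathcal O_\lambda(X)$ with $k>1$. Let $\Lambda\subset\widetilde X$ and $\Lambda'\subset\widetilde X'$ be the lifts of the support of $\lambda$.

A *plaque* is the closure of a component of $\widetilde X\setminus\Lambda$. It is the universal cover of a crowned surface. The markings match each leaf $g$ and each plaque $P$ with a leaf $g'$ and a plaque $P'$ in $\widetilde X'$.

We use the following known facts.

1. A geodesic lamination on a closed hyperbolic surface meets each transverse geodesic segment in a set of length zero [BS]. Its tangent line field is Lipschitz [CEG].
2. The foliation $\mathcal O_\lambda(X)$ is a measured foliation whose singularities are the vertices of the spines of $X\setminus\lambda$. It satisfies $i(\mathcal O_\lambda(X),\lambda)=\ell_X(\lambda)$ [CF].
3. The leaf space of the lift of a measured foliation is an $\mathbb R$-tree. Up to equivariant isometry, it depends only on the measure class. A path transverse to the foliation, which changes sector at each singularity it meets, projects to a geodesic whose length is its transverse measure. See [FLP, Exposé 5] and [Ka, Chapter 11].
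4. The tension lamination is a geodesic lamination. It contains the support of every measured lamination whose length ratio equals the optimal Lipschitz constant [Th, GK].

Let $\pi:\widetilde X\to\mathsf R$ and $\pi':\widetilde X'\to\mathsf R'$ be the projections to the leaf spaces of the two orthogeodesic foliations. They are $1$-Lipschitz, because the transverse measure is defined by nearest-point projection to geodesics. By fact 3, they embed each leaf of the lamination isometrically, and likewise the metric spine of each plaque. Also by fact 3, there is an equivariant homothety $\Psi:\mathsf R\to\mathsf R'$ of ratio $k$.

### Step 1. The map on the lamination

Let $F:\widetilde X\to\widetilde X'$ be the equivariant lift of a diffeomorphism compatible with the markings. By cocompactness, $\Psi\pi$ and $\pi'F$ are at bounded distance. For each leaf $g$, the quasigeodesic $F(g)$ is at bounded distance from $g'$.

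The lines $\Psi\pi(g)$ and $\pi'(g')$ are therefore at bounded distance in an $\mathbb R$-tree. So they coincide, with matching ends. Define
$$f|_g=(\pi'|_{g'})^{-1}\circ\Psi\circ\pi|_g .$$
This gives an equivariant bijection $f:\Lambda\to\Lambda'$ with $\pi'f=\Psi\pi$. It multiplies length along every leaf by $k$.

The map $f$ is continuous. Indeed, let $p_n\to p$ in $\Lambda$. The leaves through $p_n$ converge to the leaf through $p$, and the corresponding leaves of $\Lambda'$ converge too. Choose $w_n$ on the leaf of $f(p_n)$ with $w_n\to f(p)$. Then
$$d(w_n,f(p_n))=d_{\mathsf R'}(\pi'w_n,\Psi\pi p_n)\longrightarrow0 .$$
By cocompactness, $f$ is uniformly continuous.

### Step 2. The plaques

Let $P$ be a plaque with spine $T=\bigcup T_i$. We have $\pi(T_i)=\pi(g_i)$, and likewise in $P'$. So $\Psi$ induces a homothety $T\to T'$ of ratio $k$, equivariant under the stabilizer of $P$. It takes each oriented line $T_i$ to $T'_i$, and hence preserves the marked ribbon structure.

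By the theorem on spine coordinates, $P'$ is equivariantly isometric to $P_{\log k}$, and $f|_{\partial P}$ is the boundary homothety. By Proposition 4, $f$ is $k$-Lipschitz on the boundary of every plaque.

### Step 3. The map $f$ is locally Lipschitz on $\Lambda$

Take $p,q\in\Lambda$ on distinct leaves. Put $z=f(p)$ and $J=[p,q]\cap\Lambda$. By uniform continuity, if $d(p,q)$ is small enough, then $f(J)$ lies in the unit ball about $z$.

For $w\in\Lambda'$ in this ball, let $h(w)$ be the distance from $z$ to the leaf through $w$. By fact 1, $h$ is $C$-Lipschitz for a uniform constant $C$.

The leaves meeting $[p,q]$ are the leaves through $p$ and $q$ and those separating them. The corresponding leaves all meet $[f(p),f(q)]$. Since $h$ is constant on leaves,
$$h(f(J))\subset h\big([f(p),f(q)]\cap\Lambda'\big).$$
By fact 1, this set has measure zero.

Extend $h\circ f$ affinely over the components $(p_n,q_n)$ of $[p,q]\setminus J$. The extension is continuous, so its image contains $[0,h(f(q))]$. Each pair $p_n,q_n$ lies on the boundary of one plaque. Step 2 therefore gives
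$$h(f(q))\le\sum_n\big|h(f(p_n))-h(f(q_n))\big|\le Ck\,d(p,q).$$

Let $w$ be the point nearest to $z$ on the leaf of $f(q)$. Then
$$d(w,f(q))=d_{\mathsf R'}(\pi'w,\pi'f(q))\le d(w,z)+d_{\mathsf R'}(\Psi\pi p,\Psi\pi q)\le h(f(q))+k\,d(p,q).$$
Hence $d(f(p),f(q))\le(2C+1)k\,d(p,q)$.

### Step 4. The sharp constant

Now let $p,q\in\Lambda$ be arbitrary points on distinct leaves, and again put $J=[p,q]\cap\Lambda$. By Step 3, $f$ is Lipschitz on the compact set $J$. Extend it over each complementary interval by a constant-speed geodesic.

The result is a Lipschitz path from $f(p)$ to $f(q)$. By Step 2, its speed is at most $k$ outside the null set $J$. So $d(f(p),f(q))\le k\,d(p,q)$, and $f$ is $k$-Lipschitz on $\Lambda$.

Extend $f$ equivariantly over the plaques using Theorem B. A geodesic segment in $\widetilde X$ splits into at most three subsegments, each of which lies in a plaque or has both endpoints in $\Lambda$. So the extension is $k$-Lipschitz. It is an equivariant bijection, and therefore descends to a $k$-Lipschitz homeomorphism $X\to X'$ compatible with the markings.

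### Step 5. Optimality and the tension lamination

By fact 2, $\ell_{X'}(\lambda)=k\,\ell_X(\lambda)$. A Lipschitz constant bounds the length ratio of every closed geodesic. By continuity, it also bounds that of every measured lamination. Thus $d_{\rm Th}(X,X')=\log k$.

By fact 4, the tension lamination contains the support of $\lambda$. Any additional leaf would lift to a complete geodesic in the interior of a plaque, contained in the maximal stretch locus of $f$.

If the plaque is not a regular ideal polygon, this is impossible, since $\|df\|<k$ in its interior. If it is a regular ideal polygon, such a geodesic crosses the interior of the central region, where $f$ is an isometry. This is again impossible. Theorem A follows. ∎

## 7. A consequence for surfaces with boundary

For compact hyperbolic surfaces with geodesic boundary, the *arc distance* is the logarithm of the supremum of the length ratios of boundary components and simple orthogeodesic arcs (see [HP, §2]).

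**Corollary 6.** *For every compact hyperbolic surface $Y$ with nonempty geodesic boundary, the line $t\mapsto Y_t$ is a unit-speed geodesic for both the arc metric and the Lipschitz metric. For every homotopy class $\gamma$ of closed curves or arcs, $e^{-t}\ell_{Y_t}(\gamma)$ is nonincreasing in $t$.*

*Proof.* For $t<t'$, Theorem B gives an $e^{t'-t}$-Lipschitz homeomorphism $Y_t\to Y_{t'}$. So every length ratio is at most $e^{t'-t}$. The boundary components attain this ratio. ∎
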